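\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{duality}{Duality Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{The Regularity of Optimal Fusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender whose payoff is an indefinite quadratic function of the posterior mean optimally fuses the prior along the cells of a power diagram with a continuum of sites. Duality places the posterior means on a Lipschitz graph, but it leaves room for holes, corners, and pools that shrink to a point. We show that, under a doubling condition on the prior, there are no holes. Our main result treats objectives with one concave direction, in every dimension. If the prior has a $C^2$ density, the posterior means form a $C^{1,1}$ hypersurface inside the state space, and each of them pools a segment of states whose length is locally bounded below. The optimal signal is therefore characterized by a curvature equation. The proof rests on a convexity inequality for the barycenters of pools. We apply the result to the disclosure problem of Rayo and Segal and to the concealment of a sensitive attribute.
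\end{abstract}

\section{Introduction}

We study the shape of the fusion that solves a multidimensional persuasion problem with a quadratic objective. A fusion of a prior $\mu$ is a measure below $\mu$ in the convex order. Equivalently, it is the distribution of posterior means induced by some signal \citep{strassen}.

On the real line, an optimal fusion can be assembled from countably many intervals, each of which is revealed or pooled into at most two points \citep{kms,arieli}. In higher dimensions, \citet{kmsw} show that finitely supported extreme fusions come from convex partitions, and that those exposed by a Lipschitz objective come from power diagrams. They observe that an optimal partition can be uncountable, and they ask what form such partitions take. \citet{wang} characterizes extreme fusions with arbitrary support, under a condition on cell boundaries. These results describe what happens within a cell. To solve a problem with a continuum of cells, one also has to know how the cells fit together. One would like to index them by a smooth surface and write down a differential equation for that surface. We ask when this is legitimate.

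The benchmark for this question is the quadratic objective. It arises whenever the players have quadratic losses with bliss points that are linear in the state \citep{tamura}, in the disclosure model of \citet{rayo}, and in the insider trading model of \citet{rochet}. If the objective has $k$ convex and $m$ concave directions, the optimal posterior means lie on the graph of a Lipschitz map from $\R^k$ to $\R^m$ \citep{ks}.

Our first main result, Proposition \ref{prop:support} in Section \ref{sec:support}, holds for all $k$ and $m$. It shows that every point of this graph inside the state space belongs to the support of the optimal fusion, and that the Lipschitz inequality is strict there.

Our second main result, Proposition \ref{prop:main} in Section \ref{sec:smooth}, is a regularity theorem for $m=1$ and every $k$. If the density of the prior is $C^2$, the graph has a Lipschitz tangent plane, with no exceptional points inside the state space. Every pool is a segment that crosses the graph and extends a definite distance on both sides. Near the graph, the optimal signal is a Lipschitz function of the state. For this class of problems, the result plays the role that the theorem of \citet{caffarelli} plays in optimal transport.

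The first-order condition says that each posterior mean is the barycenter of its pool. This equation is nonlinear in the curvature of the graph. It is also nonlocal, because a pool can end where it meets the pool of a distant point. Our proof rounds off the graph from below and shows that doing so cannot raise the value of the dual problem. The key step, Lemma \ref{lem:convex}, says that the barycenter condition, written as an inequality and in suitable variables, is preserved when pools are averaged, up to a controlled error. We prove it by running three diffusions with the same noise. The use of an envelope follows \citet{all}. The cutoff is adapted from the work of \citet{cy} on maximal hypersurfaces, and Proposition \ref{prop:support} is in the spirit of the arguments that exclude line segments in \citet{bs} and \citet{caffarelli}.

Our results concern quadratic objectives and the interior of the state space. We do not know whether Proposition \ref{prop:main} extends to $m\ge2$, or whether $C^{1,1}$ can be improved. Section \ref{sec:gap} shows that it fails for densities that are only locally bounded above and below. Section \ref{sec:app} contains the applications, and Appendix \ref{sec:proofs} contains the proofs of the lemmas.

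The closest work is that of \citet{kx} in the plane and \citet{ks,ks2} in general dimension. They establish the duality from which we start, as well as the existence and uniqueness of an optimal map. Their results imply that almost every pool is orthogonal to the graph, but give no lower bound on its size. \citet{dk} develop duality for general objectives and use it to characterize optimal signals in the planar quadratic problem. \citet{ms} describe optimal signals as projections onto an ``information manifold'' and relate its dimension to the Hessian of the objective. The graph is known to be affine for Gaussian priors \citep{tamura} and, more generally, elliptical ones \citep{ms}. To our knowledge, smoothness of the graph has not previously been derived from smoothness of the prior, even in the plane.

\subsection{Preliminaries and Notation}

The prior $\mu$ on $\R^n$ has a density $\rho$ that vanishes outside a closed convex set $X$. We write $F_\mu$ for its set of fusions. The sender's objective is a quadratic polynomial with a nonsingular, indefinite Hessian. Affine functions have the same integral under all fusions. After a linear change of variables, we may therefore write $x=(x',x'')\in\R^k\times\R^m$, with $k,m\ge1$, and state the problem as
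\[
\max_{\nu\in F_\mu}\int q\dd\nu,\qquad q(x)=\ip xx,\qquad \ip xy=x'\cdot y'-x''\cdot y''.
\]
The symbol $|\cdot|$ always denotes the Euclidean norm.

\begin{definition}
The prior is \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(A1)] $X$ is compact, and there is $\kappa>0$ such that $\rho\left(\frac{y+z}{2}\right)\ge\kappa\rho(y)$ for all $y,z\in X$.
\item[(A2)] $m=1$, $X=\R^n$, $\rho$ is positive and continuous, and $\mu$ has finite second moments.
\end{itemize}
\end{definition}

The doubling condition (A1) holds if $\rho$ is bounded above and away from zero on $X$. It survives multiplication by positive powers of nonnegative concave functions. It also makes $\rho$ positive on $\interior X$: if $\rho(y)>0$, then $\rho>0$ on $2^{-i}y+(1-2^{-i})X$ for every $i$.

\begin{definition}
A \emph{monotone graph} $G$ is the graph of a $1$-Lipschitz map $f\colon\R^k\to\R^m$. Its \emph{price function} and its \emph{cells} are
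\[
p_G=\sup_{x\in G}\ell_x,\qquad P_x=\{y\in\R^n: p_G(y)=\ell_x(y)\}\quad (x\in G),
\]
where $\ell_x(y)=2\ip xy-q(x)=q(y)-q(y-x)$. We write $x_t=(t,f(t))$.
\end{definition}

The cells are convex, and they form a power diagram with sites $(x',-x'')$ and weights $2|x''|^2$. Since $p_G$ is lower semicontinuous, the set $\{(x,y):x\in G,\ y\in P_x\}$ is closed. We have $p_G=q$ on $G$, and taking $x=(y',f(y'))$ gives
\begin{equation}\label{eq:gap}
p_G(y)-q(y)\ge|y''-f(y')|^2 .
\end{equation}
In particular, $p_G(y)=q(y)$ if and only if $y\in G$.

\begin{duality}[\citealp{ks}]
If $\mu$ has finite second moments, then
\[
\max_{\nu\in F_\mu}\int q\dd\nu=\min_G\int p_G\dd\mu,
\]
where the minimum is over monotone graphs. If $y$ has law $\mu$ and $\mathbb E[y\mid x]=x$, then the law of $x$ and the graph $G$ are both optimal if and only if, almost surely, $x\in G$ and $y\in P_x$.
\end{duality}

From now on $\mu$ is admissible, $G$ is an optimal graph, and $p=p_G$, unless we say otherwise. The convex function $p$ is finite on $\interior X$. We normalize its subdifferential as
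\[
\partial p(y)=\{x: p(y+h)\ge p(y)+2\ip xh\text{ for all }h\},
\]
so that $y\in P_x$ implies $x\in\partial p(y)$. Where $p$ is differentiable, $x(y)$ denotes the only element of $\partial p(y)$. By the Duality Theorem the optimal signal reports $x(y)$, and its law $\nu$ is the unique optimal fusion. For $\nu$-almost every $x$, the posterior $\mu_x$ is carried by the \emph{pool} $P_x\cap X$ and has barycenter $x$. Hence $\nu(G\cap\interior X)=1$. Finally, for $y\in\interior X$,
\begin{equation}\label{eq:clarke}
\partial p(y)\text{ is the convex hull of the limits of }x(y_i)\text{ as }y_i\to y,
\end{equation}
where the $y_i$ may be restricted to any set of full measure \citep[Theorem 2.5.1]{clarke}.

\section{The Support of the Optimal Fusion}\label{sec:support}

Duality only says that $\supp\nu$ is a subset of $G$. Our first result says that the two sets coincide inside $X$.

\begin{proposition}\label{prop:support}
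Let $\mu$ be admissible and let $x_0\in G\cap\interior X$. Then $\partial p(x_0)=\{x_0\}$ and $x_0\in\supp\nu$. Moreover, $q(z-x_0)>0$ for every $z\in G\setminus\{x_0\}$.
\end{proposition}

Thus $\supp\nu\cap\interior X$ is a $k$-dimensional Lipschitz manifold without boundary. The reason is that a pool cannot be too lopsided.

\begin{lemma}\label{lem:reflect}
For every compact $D\subseteq\interior X$ there is $c\in(0,1]$ such that, for almost every $y\in D$, the cell of $x=x(y)$ contains $x-c(y-x)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:support}]
Let $x$ be a point of the compact set $\partial p(x_0)$ that is farthest from $x_0$. It is an extreme point of this set. By \eqref{eq:clarke} it is a limit of points $x(y_i)$, where $y_i\to x_0$ and Lemma \ref{lem:reflect} applies to each $y_i$ with the same $c$. Hence $x\in G$, and $P_x$ contains both $x_0$ and $z=x+c(x-x_0)$.

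From $\ell_x(x_0)=p(x_0)=q(x_0)$ we get $q(x-x_0)=0$. So $q(z-x)=0$ and $p(z)=\ell_x(z)=q(z)$, which means that $z\in G$. Also $q(z-x_0)=0$, so $\ell_z(x_0)=p(x_0)$ and $z\in\partial p(x_0)$. But $|z-x_0|=(1+c)|x-x_0|$. This forces $x=x_0$, so $\partial p(x_0)=\{x_0\}$.

It follows that $x(y)\to x_0$ as $y\to x_0$, and so $x_0\in\supp\nu$. Finally, any $z\in G$ with $q(z-x_0)=0$ belongs to $\partial p(x_0)$ and therefore equals $x_0$.
\end{proof}

\section{Smooth Fusions}\label{sec:smooth}

In this section $m=1$, so that $n=k+1$ and $x''=x_n$. The words ``above'' and ``below'' refer to the last coordinate.

\subsection{Pools and Their Barycenters}

It is convenient to use the language of Minkowski space. A vector $v$ is \emph{timelike} if $q(v)<0$. It is \emph{future timelike} if it lies in the cone $U=\{v:v_n>|v'|\}$. For $v,w\in\overline U$, the length $\tau(v)=\sqrt{-q(v)}$ satisfies
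\[
\ip vw\le-\tau(v)\tau(w),\qquad \tau(v+w)\ge\tau(v)+\tau(w).
\]
For $v\in U$, the form $q$ is positive definite on $v^\perp=\{h:\ip hv=0\}$. The projection $\Pi_v$ onto $v^\perp$ along $v$ satisfies
\begin{equation}\label{eq:proj}
q(\Pi_vh)=q(h)+\ip hv^2/\tau(v)^2 .
\end{equation}
Put $d=\sqrt{p-q}$. If $y$ lies on or above $G$, then $d(y)=\sup\{\tau(y-x):x\in G,\ y-x\in\overline U\}$. Hence, for such $y$,
\begin{equation}\label{eq:triangle}
d(y+w)\ge d(y)+\tau(w)\quad\text{for all }w\in\overline U .
\end{equation}

\begin{definition}
A point $t\in\R^k$ is \emph{two-sided} for a monotone graph if the cell of $x_t$ contains $x_t+v$ and $x_t-w$ for some $v,w\in U$.
\end{definition}

The next lemma is a change of variables. It does not use optimality.

\begin{lemma}\label{lem:cells}
Let $G$ be any monotone graph with $p_G$ finite on $\interior X$, and let $E$ be its set of two-sided points.
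\begin{enumerate}
\item[(i)] At each $t\in E$, $f$ is differentiable and $|\nabla f|<1$. The cell of $x_t$ equals $\{x_t+\theta N_t:\theta\in I_t\}$, where $I_t$ is an interval and $N_t=(\nabla f,1)/\sqrt{1-|\nabla f|^2}$. On any subset of $E$ where $v$ and $w$ can be chosen from a compact subset of $U$, the gradient $\nabla f$ is Lipschitz and $\sup|\nabla f|<1$.
\item[(ii)] For almost every $t\in E$, the approximate differentials satisfy $\mathrm dN=S_t\,\mathrm dx$ for a self-adjoint operator $S_t$ on $N_t^\perp$, and $I+\theta S_t\ge0$ for $\theta\in I_t$. If $\psi\ge0$ is Borel and vanishes outside $X\cap\bigcup_{t\in E}P_{x_t}$, then
\[
\int\psi\dd y=\int_E\sqrt{1-|\nabla f(t)|^2}\int_{I_t}\psi(x_t+\theta N_t)\det(I+\theta S_t)\dd\theta\dd t .
\]
\item[(iii)] At almost every point $y=x_t+\theta N_t$ of $X\cap\bigcup_{t\in E}P_{x_t}$, the operator $W=I+\theta S_t$ is invertible and $\frac12D^2p_G(y)[h,h]=\ip{W^{-1}\Pi_{N_t}h}{\Pi_{N_t}h}$.
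\end{enumerate}
\end{lemma}

Return to the optimal graph. For almost every state $y$, the vector $y-x(y)$ is timelike, by \eqref{eq:gap}. The barycenter of a measure lies in the relative interior of the convex hull of its support. So almost every state lies in the cell of a two-sided point, and the barycenter condition reads
\begin{equation}\label{eq:balance}
\int_{I_t}\theta\,\rho(x_t+\theta N_t)\det(I+\theta S_t)\dd\theta=0\quad\text{for almost every }t\in E .
\end{equation}

We will view a pool from one of its states $y=x_t+v$ above $G$. Write the pool as $\{y-rv\}$, so that $r=1$ at the posterior mean. The determinant in \eqref{eq:balance} becomes $\prod_i(r+(1-r)w_i)$, where the $w_i$ are the eigenvalues of $W=I+\tau(v)S_t$. The part of the pool with $0\le r\le1/\Theta$ then has \emph{imbalance}
\[
M_y(v,w,\Theta)=\int_0^{1/\Theta}(1-r)\,\rho(y-rv)\prod_{i=1}^k\bigl(r+(1-r)w_i\bigr)\dd r .
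\]
We set $L=2k+4$ and consider $M_y$ for $1/L\le\Theta<1$ and $0\le w_i\le1/(1-\Theta)$. In this range all the factors in the product are nonnegative. The inequality $M_y\le0$ says that the barycenter lies at or below $y-v$.

For $0\le j\le k$ and a symmetric $j\times j$ matrix $C\ge-\Theta I$, let $w(C)$ list the eigenvalues of $(I+C)^{-1}$ in decreasing order, followed by $k-j$ zeros.

\begin{lemma}\label{lem:convex}
Let $\rho$ be $C^2$ near $x_0\in\interior X$. There are $\eta_0,c_0,K>0$ such that the following hold whenever $|y-x_0|\le\eta_0$ and $|v|\le\eta_0$.
\begin{enumerate}
\item[(i)] $M_y(v,w,\Theta)$ is nondecreasing in each $w_i$, and it is negative if $\Theta=1/L$.
\item[(ii)] For each $j$ there is a continuous function $J_y(C,\Theta,v)$ with the same sign as $M_y(v,w(C),\Theta)$ such that
\[
J_y(C,\Theta,v)+K|v|^2\ \text{ is convex in }(C,\Theta,v),\qquad J_y(-I/L,1/L,v)\le-c_0 .
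\]
\end{enumerate}
\end{lemma}

We will apply Lemma \ref{lem:convex} at kinks of $p$, whereas \eqref{eq:balance} only holds almost everywhere. The following second-order version of \eqref{eq:clarke} connects the two.

\begin{lemma}\label{lem:jet}
Let $\phi$ be convex and finite near $0\in\R^n$, with $\phi\ge0=\phi(0)$. Let $Q$ be a quadratic form on a subspace $T$. Suppose that a continuous map $\gamma$, defined near $0$ in $T$, satisfies
\[
\gamma(h)=h+o(|h|),\qquad \phi(\gamma(h))\le Q(h)+o(|h|^2).
\]
Then there are absolutely continuous probability measures $\omega_i$ whose supports shrink to $0$, and linear maps $A_i\colon T\to\R^n$ that converge to the inclusion, such that
\[
\int\nabla\phi\dd\omega_i\to0,\qquad \limsup_i\frac12\int D^2\phi[A_ih,A_ih]\dd\omega_i\le Q(h)\quad\text{for all }h\in T .
\]
\end{lemma}

\subsection{The Main Result}

\begin{proposition}\label{prop:main}
Let $m=1$ and $k\ge1$, and let $\mu$ be admissible. Suppose that $\rho$ is $C^2$ near $x_0\in G\cap\interior X$. Then, in a neighborhood of $x_0$:
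\begin{enumerate}
\item[(i)] $\supp\nu$ is the graph of a $C^{1,1}$ function $f$ with $|\nabla f|<1$.
\item[(ii)] There is $\theta_0>0$ such that the pool of every $x_t$ is an interval of the line $x_t+\R N_t$ that contains $x_t+\theta N_t$ for all $|\theta|\le\theta_0$.
\item[(iii)] The price function is $C^{1,1}$ and the optimal signal $y\mapsto x(y)$ is Lipschitz. The optimal fusion has a density with respect to surface measure that is bounded away from zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We build a graph $\tilde G$ below $G$ whose cells reach a prescribed distance upward, and we show that $\tilde G=G$.

\medskip
\noindent\textbf{Step 1:} \textit{Localization.}

Take $\eta_0,c_0,K$ from Lemma \ref{lem:convex}. Fix $0<\eta\le\min\{\eta_0,1/L\}$ with $8K\eta^2\le c_0$. By Proposition \ref{prop:support} there is $\delta\in(0,\eta/2)$ such that the closed ball of radius $2\delta$ around $x_0$ lies in $\interior X$, and such that $|y-x|\le\eta$ for all $y$ in this ball and all $x\in\partial p(y)$. Let $c$ be the constant of Lemma \ref{lem:reflect} for this ball.

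A translation changes $q$ only by an affine function. We may thus move the origin so that $x_0=(0,\e)$, with $\e>0$. The function $|t|-f(t)+f(0)$ does not depend on $\e$. It is nondecreasing along rays, and it is positive for $t\ne0$ by Proposition \ref{prop:support}. So for small $\e$, every $z\in G\cap\overline U$ satisfies $|z|\le\delta/2$. Fix such an $\e$, and note that the origin lies below $G$.

Define the \emph{radius} $s(y)=\sqrt{1-q(y)}-1$ for $y\in U$, and $s(y)=0$ otherwise. Then
\begin{equation}\label{eq:quadric}
q(y)+s(y)^2+2s(y)=0\quad\text{on }U .
\end{equation}
A \emph{center} is a point $y$ on or above $G$ with $d(y)\le s(y)$. The set $Y$ of centers is closed and contains $G$.

Every center $y\in\overline U$ satisfies $|y|\le\delta$. This is clear if $y\notin U$, since then $y\in G$. If $y\in U$, there is $\theta\in(0,1]$ with $\theta y\in G$. Writing $\tau=\tau(y)$, we have
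\[
(1-\theta)\tau\le d(y)\le\sqrt{1+\tau^2}-1,\qquad \theta\tau\le\delta/2<1/2 .
\]
These inequalities force $\tau<1$. So $(1-\theta)\tau\le\tau^2/2\le\tau/2$, which gives $\theta\ge1/2$ and $|y|\le\delta$.

\medskip
\noindent\textbf{Step 2:} \textit{The competing graph.}

Define
\[
H_y(t)=y_n-\sqrt{s(y)^2+|t-y'|^2},\qquad \tilde f=\sup_{y\in Y}H_y .
\]
The inequality $d(y)\le s(y)$ gives $H_y\le f$. So $\tilde f$ is $1$-Lipschitz and $\tilde f\le f$. Let $\tilde G$ be its graph, and let a tilde mark the objects that belong to $\tilde G$.

Suppose that $\tilde x_t\in U$. A center outside $U$ gives $H_y(t)\le|t|<\tilde f(t)$. Therefore the supremum is attained at some $y$ in the compact set $Y\cap\overline U$, which we call an \emph{apex} of $t$. The vector $y-\tilde x_t$ lies in $\overline U$, and
\begin{equation}\label{eq:apex}
\tau(y-\tilde x_t)=s(y)\ge s(\tilde x_t)>0 .
\end{equation}

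Let $O=\{\tilde f<f\}$, an open set, and let $t\in O$. Using $x_t$ itself as a center gives $f(t)-\tilde f(t)\le s(x_t)$. Hence $x_t\in U$, and $O$ is bounded. Moreover,
\[
s(x_t)\le\tfrac12\bigl(f(t)^2-|t|^2\bigr)<f(t)-|t|,
\]
so $\tilde x_t\in U$ and $t$ has an apex $y$. If $d(y)<s(y)$, a small upward move of $y$ would keep it in $Y$. The move would raise $H_y(t)$, because $|\nabla s(y)|\le|y|<1$. Therefore $d(y)=s(y)$.

In Steps 3--6 we fix $t\in O$ and an apex $y$, and we write
\[
\tilde x=\tilde x_t,\qquad s=s(y),\qquad \tilde v=y-\tilde x,\qquad \Theta_*=\frac{s}{1+s}\le\frac1L,\qquad v_*=\Theta_*y .
\]
Expanding $q(y-\tilde v)$ and using \eqref{eq:quadric} gives
\begin{equation}\label{eq:transversal}
s^2+\ip{v_*}{\tilde v}=-\tfrac12\Theta_*\,q(\tilde x)>0 .
\end{equation}

\medskip
\noindent\textbf{Step 3:} \textit{The vector $\tilde v$ is an average of pool directions and $v_*$.}

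A \emph{representation} of a vector $\bar v$ is a probability measure $\omega$ on pairs $(v,\Theta)$ such that $\int v\dd\omega=\bar v$ and, $\omega$-almost surely,
\[
y-v\in G,\qquad y\in P_{y-v},\qquad y-v/\Theta\in P_{y-v},\qquad \frac1L\le\Theta\le\frac1{1+c}.
\]
Such a $v$ is future timelike, with $\tau(v)=s$ and $|v|\le\eta$. By \eqref{eq:clarke} and Lemma \ref{lem:reflect}, every $\bar v\in y-\partial p(y)$ has a representation. In particular, $\bar v_n\ge s$.

For $z$ near $y$, define
\[
\Xi(z)=d(z)^2-s(z)^2=p(z)+2s(z),\qquad \Lambda(z)=q(z-\tilde x)+s(z)^2=-\ell_{\tilde x}(z)-2s(z).
\]
Both functions vanish at $y$. If $\Xi(z)\le0$, then $z$ is a center, so $H_z(t)\le\tilde f(t)$ and $\Lambda(z)\ge0$. Thus $y$ locally minimizes $\Lambda$ subject to $\Xi\le0$. The derivative of $\Xi$ in the downward direction is at most $2(|v_*|-s)<0$. The multiplier rule therefore gives $\beta\ge0$ and $\bar x=y-\bar v\in\partial p(y)$ such that, with $\lambda=1-\beta$,
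\begin{equation}\label{eq:kkt}
\tilde x=\beta\bar x+\lambda\frac{y}{1+s},\qquad\text{that is,}\qquad\tilde v=\beta\bar v+\lambda v_* .
\end{equation}
Here $\beta>0$, because $\tau(v_*)<s=\tau(\tilde v)$. For any representation $\omega$ of $\bar v$, \eqref{eq:kkt} gives
\[
0\le\beta\int q(v-\tilde v)\dd\omega=2\lambda\bigl(s^2+\ip{v_*}{\tilde v}\bigr).
\]
By \eqref{eq:transversal}, $\lambda\ge0$. So \eqref{eq:kkt} is a convex combination, $|\tilde v|\le\eta$, and the right side above is at most $2\lambda s^2$.

Where $\sqrt{s^2+|v'|^2}\le\eta$, this function of $v'$ has squared gradient at most $1-s^2/\eta^2$. Hence $|v-\tilde v|^2\le2\eta^2q(v-\tilde v)/s^2$. Since also $|v_*-\tilde v|\le2\eta$, we obtain
\begin{equation}\label{eq:variance}
\beta\int|v-\tilde v|^2\dd\omega+\lambda|v_*-\tilde v|^2\le8\eta^2\lambda .
\end{equation}

\medskip
\noindent\textbf{Step 4:} \textit{For any representation $\omega$ of $\bar v$, the cell $\tilde P_{\tilde x}$ contains $y-r\tilde v$ for all $0\le r\le1/\tilde\Theta$, where $\tilde\Theta=\beta\int\Theta\dd\omega+\lambda/L$.}

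The cell contains $y$, because $\tilde G$ lies below $y$ and on or above the graph of $H_y$, which it touches at $\tilde x$.

Let $y_1=y+h$ be any center, with radius $s_1=s+\sigma$. For a pair $(v,\Theta)$ in the representation, put $y^-=y-v/\Theta$ and $a=(1/\Theta-1)s$. The point $y^-$ lies below $G$, and $d(y^-)=a$. We claim that
\begin{equation}\label{eq:separate}
q(y_1-y^-)+(a+s_1)^2\ge0 .
\end{equation}
This is clear unless $y_1-y^-$ is timelike. In that case it is future timelike, and the segment from $y^-$ to $y_1$ meets $G$ at some $z$. Then $\tau(y_1-y^-)=\tau(z-y^-)+\tau(y_1-z)\le a+s_1$, as claimed.

Because $q(v)=-s^2$, inequality \eqref{eq:separate} is equivalent to
\begin{equation}\label{eq:linear}
\Theta\bigl(q(h)+\sigma^2\bigr)+2\ip hv+2s\sigma\ge0,
\end{equation}
which is affine in $(v,\Theta)$. It also holds for $(v_*,\Theta_*)$. Indeed, for this pair the left side equals $\Theta_*\bigl(q(y_1)+s_1^2+2s_1\bigr)$. This vanishes if $y_1\in U$. If $y_1\notin U$ it is nonnegative, because $-U$ lies below $G$ and so $q(y_1)\ge0$.

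By averaging, \eqref{eq:linear} holds for $\tilde v$ and $\Theta_0=\beta\int\Theta\dd\omega+\lambda\Theta_*$. Since $q(\tilde v)=-s^2$, inequality \eqref{eq:separate} holds for every center $y_1$, now with $y^-=y-\tilde v/\Theta_0$ and $a=(1/\Theta_0-1)s$.

Suppose that this $y^-$ is not in $\tilde P_{\tilde x}$. It lies below $\tilde G$, so some $z\in\tilde G$ has $z-y^-\in U$ and $\tau(z-y^-)>a$. The same is then true of a nearby point $z_1$ on the graph of some $H_{y_1}$. This gives $\tau(y_1-y^-)\ge\tau(y_1-z_1)+\tau(z_1-y^-)>s_1+a$, contradicting \eqref{eq:separate}. Step 4 follows because cells are convex and $\Theta_0\le\tilde\Theta$.

\medskip
\noindent\textbf{Step 5:} \textit{The curvature of $\tilde G$ is controlled by an average over pools of $G$.}

We have $\tilde\Theta\le1/(1+c)$, so $\tilde P_{\tilde x}$ contains $\tilde x\pm c\tilde v$. By \eqref{eq:apex} and Lemma \ref{lem:cells}(i), $\tilde f$ is locally $C^{1,1}$ on $O$, and $y=\tilde x+s\tilde N_t$. Substituting in \eqref{eq:quadric} gives
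\[
2s\bigl(1+\ip{\tilde x}{\tilde N_t}\bigr)=-q(\tilde x)>0 .
\]
So the apex $y=y(t)$ is unique and is a locally Lipschitz function of $t\in O$. From now on, let $t$ be a point at which $\nabla\tilde f$ is differentiable and the conclusions of Lemma \ref{lem:cells}(ii) hold for $\tilde G$. This excludes only a null set.

Put $\tilde W=I+s\tilde S_t$. Let $T$ be the range of the differential of $y(\cdot)$ at $t$, and let $j=\dim T$. A vector in $T$ has the form $h=\tilde W\,\mathrm d\tilde x+\tilde N_t\,\mathrm ds$. This and the derivative of \eqref{eq:quadric} give
\begin{equation}\label{eq:tangent}
\ip h{\tilde v}=-s\,\mathrm ds=\ip h{v_*}.
\end{equation}
By \eqref{eq:transversal} and \eqref{eq:tangent}, $\tilde v\notin T$. Therefore $\Pi_{\tilde v}$ maps $T$ bijectively onto the range of $\tilde W$. On $T$ define the quadratic forms
\[
g(h)=q(\Pi_{\tilde v}h)=q(h)+(\mathrm ds)^2,\qquad \tilde B(h)=\ip{\tilde W\,\mathrm d\tilde x}{\mathrm d\tilde x}.
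\]
The form $g$ is positive definite. We write forms on $T$ as matrices in a $g$-orthonormal basis. The operator $\tilde W$ has $j$ nonzero eigenvalues, and they are the reciprocals of those of $\tilde B$.

For $t_1$ near $t$, put $\Delta=\tilde x_{t_1}-\tilde x$. Then $\ip{\tilde N_{t_1}}{\Delta}=\frac12\ip{\tilde S_t\,\mathrm d\tilde x}{\mathrm d\tilde x}+o(|t_1-t|^2)$, where differentials are evaluated at $t_1-t$. Hence
\[
\Lambda(y(t_1))=q(\Delta)+2s(y(t_1))\ip{\tilde N_{t_1}}\Delta=\tilde B(\mathrm dy)+o(|t_1-t|^2),
\]
while $\Xi(y(t_1))=0$. Let $\phi(h)=p(y+h)-p(y)-2\ip{\bar x}h$. For small $h\in\R^n$, with $\sigma=s(y+h)-s$, equations \eqref{eq:quadric} and \eqref{eq:kkt} give the identity
\[
\beta\,\Xi(y+h)+\Lambda(y+h)=\beta\phi(h)+\lambda(1-\Theta_*)\bigl(q(h)+\sigma^2\bigr).
\]
Restrict $t_1-t$ to a complement of the kernel of $\mathrm dy$. Then $\gamma\colon\mathrm dy(t_1-t)\mapsto y(t_1)-y$ satisfies the hypothesis of Lemma \ref{lem:jet}, with $Q$ defined by
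\begin{equation}\label{eq:Q}
\tilde B=\beta Q+\lambda(1-\Theta_*)I .
\end{equation}

To almost every state $\hat y$ near $y$ we now attach a triple $(v,W,\Theta)$. Let $v=\hat y-x(\hat y)$, and let $W$ be as in Lemma \ref{lem:cells}(iii), with eigenvalues $w_1\ge\dots\ge w_k$. Let $1/\Theta$ be the largest $r\le L$ such that $\hat y-rv\in P_{x(\hat y)}$. Lemma \ref{lem:reflect} gives $\Theta\le1/(1+c)$. Moreover,
\begin{equation}\label{eq:data}
0\le W\le\frac{1}{1-\Theta},\qquad M_{\hat y}(v,w,\Theta)\le0 .
\end{equation}
The bounds on $W$ come from Lemma \ref{lem:cells}(ii). If $\Theta=1/L$, the bound on $M_{\hat y}$ is Lemma \ref{lem:convex}(i). Otherwise the cell ends at $r=1/\Theta$, and the bound follows from \eqref{eq:balance} by dropping the nonnegative contribution of $r<0$.

Identify $W$ with the matrix $W\Pi_v$. The triples then lie in a compact set, because $|v|\le\eta$ and $\tau(v)=d(\hat y)$ is close to $s$. Draw $\hat y-y$ from the measures $\omega_i$ of Lemma \ref{lem:jet}, and let $\omega$ be a weak limit point of the laws of the triples. All the conditions above are closed. So the $(v,\Theta)$-marginal of $\omega$ is a representation of $\bar v$, and \eqref{eq:data} holds $\omega$-almost surely with $\hat y=y$. The function
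\[
B_{v,W}(h)=\sup_{\zeta\in v^\perp}\bigl\{2\ip\zeta h-\ip{W\zeta}\zeta\bigr\}\in[0,\infty]
\]
is lower semicontinuous in $(v,W,h)$. For the triple of $\hat y$ it equals $\frac12D^2p(\hat y)[h,h]$, by Lemma \ref{lem:cells}(iii). Lemma \ref{lem:jet} therefore gives
\begin{equation}\label{eq:average}
\int B_{v,W}(h)\dd\omega\le Q(h)\quad\text{for all }h\in T .
\end{equation}

\medskip
\noindent\textbf{Step 6:} \textit{The part of $\tilde P_{\tilde x}$ below the apex has its barycenter at or below $\tilde x$.}

For $\omega$-almost every triple, $y-v\in\partial p(y)$, and so $\phi(h)\ge2\ip{\bar v-v}h$. Since $\phi(\gamma(h))=O(|h|^2)$ on $T$, the vector $\bar v-v$ is orthogonal to $T$. By \eqref{eq:kkt} and \eqref{eq:tangent}, it follows that $\ip hv=\ip h{\tilde v}$ for $h\in T$. By \eqref{eq:proj}, $\Pi_v$ is then an isometry from $(T,g)$ into $v^\perp$.

By \eqref{eq:average}, $B_{v,W}$ is almost surely finite on $T$. So $\Pi_vT$ lies in the range of $W$, where $B_{v,W}$ is the form of $W^{-1}$. Define the integrable $j\times j$ matrix $C=B_{v,W}|_T-I$. By \eqref{eq:data}, $C\ge-\Theta I$. The min-max principle gives $w_i(C)\le w_i$ for all $i$. By \eqref{eq:data} and Lemma \ref{lem:convex}, $J_y(C,\Theta,v)\le0$ almost surely.

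Let $\tilde C=\beta\int C\dd\omega-\lambda I/L$, and let $\tilde\Theta$ be as in Step 4 for this $\omega$. Jensen's inequality, Lemma \ref{lem:convex}(ii) and \eqref{eq:variance} give
\[
J_y(\tilde C,\tilde\Theta,\tilde v)\le\beta\int J_y(C,\Theta,v)\dd\omega+\lambda J_y(-I/L,1/L,v_*)+8K\eta^2\lambda\le\lambda(8K\eta^2-c_0)\le0 .
\]
By \eqref{eq:Q}, \eqref{eq:average} and $\Theta_*\le1/L$, we have $\tilde B\ge I+\tilde C$. So the eigenvalues $\tilde w$ of $\tilde W$, in decreasing order, satisfy $\tilde w_i\le w_i(\tilde C)$, and $M_y(\tilde v,\tilde w,\tilde\Theta)\le0$. By Step 4, the cell contains all points with $0\le r\le1/\tilde\Theta$. Any points of the cell with larger $r$ contribute nonpositively. We conclude that, for almost every $t\in O$,
\begin{equation}\label{eq:below}
\int_{\tilde I_t\cap(-\infty,s(y(t))]}\theta\,\rho(\tilde x_t+\theta\tilde N_t)\det(I+\theta\tilde S_t)\dd\theta\le0 .
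\end{equation}

\medskip
\noindent\textbf{Step 7:} \textit{The set $O$ is empty.}

Since $\tilde G\setminus G$ is bounded, $\tilde p$ is finite on $\interior X$. Let $A$ be the set of points $z=\tilde x_t+\theta\tilde N_t$ in $X$ with $t\in O$, $\theta\in\tilde I_t$ and $\theta\le s(y(t))$. For such a point,
\[
\tilde p(z)-p(z)\le\ell_{\tilde x_t}(z)-\ell_{x_t}(z)\le2\bigl(f(t)-\tilde f(t)\bigr)(\tilde N_t)_n\,\theta .
\]
The right side is $O(1+|z|)$ and so is $\mu$-integrable. By Lemma \ref{lem:cells}(ii) and \eqref{eq:below}, $\int_A(\tilde p-p)\dd\mu\le0$.

Suppose that $\tilde p(z)>p(z)$ at some $z\in X\setminus A$. Because $\overline O$ is compact, the supremum that defines $\tilde p(z)$ is attained at a point $\tilde x_t$ with $t\in O$. Thus $z=\tilde x_t+\theta\tilde N_t$ with $\theta>s(y(t))=d(y(t))$. By \eqref{eq:triangle}, $d(z)\ge\theta$. So $p(z)\ge q(z)+\theta^2=\tilde p(z)$, a contradiction.

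Hence $\int\tilde p\dd\mu\le\int p\dd\mu=\int q\dd\nu$. Applying \eqref{eq:gap} to $\tilde G$, and using the convexity of $\tilde p$, we get
\[
\int\bigl(f(x')-\tilde f(x')\bigr)^2\dd\nu(x)\le\int(\tilde p-q)\dd\nu\le\int\tilde p\dd\mu-\int q\dd\nu\le0 .
\]
So $f(t)=\tilde f(t)$ whenever $x_t\in\supp\nu$. If $t\in O$, then $x_t\in G\cap U$, and this set lies in $\supp\nu$ by Proposition \ref{prop:support}. Therefore $O=\emptyset$.

\medskip
\noindent\textbf{Step 8:} \textit{Conclusion.}

Now $\tilde G=G$, so every $t$ with $x_t\in U$ has an apex $y$. Since $\tau(y-x_t)=s(y)\ge d(y)$, the apex lies in the cell of $x_t$. Recall that $x_0\in U$. By \eqref{eq:apex}, for all $x_t$ near $x_0$ the cell contains a point $x_t+v$ with $v$ in a fixed compact subset of $U$. The same argument with the last coordinate reversed gives a point $x_t-w$. Lemma \ref{lem:cells}(i) and Proposition \ref{prop:support} now yield (i) and (ii).

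For (iii), let $y_1,y_2$ be close to $x_0$. Each $y_i$ lies in some cell $P_{x_i}$, and any such $x_i$ is close to $x_0$ by Proposition \ref{prop:support}. By (ii), $P_{x_i}$ also contains $2y_i-x_i$. The monotonicity of $\partial p$ then gives
\[
q(x_1-x_2)\le2\ip{x_1-x_2}{y_1-y_2}.
\]
By (i), the left side is at least a positive constant times $|x_1-x_2|^2$. So $x_i$ is a Lipschitz function of $y_i$, and $p$ is $C^{1,1}$ by \eqref{eq:clarke}. The statement about $\nu$ follows from Lemma \ref{lem:cells}(ii), because $\det(I+\theta S_t)\ge2^{-k}$ for $|\theta|\le\theta_0/2$.
\end{proof}

Proposition \ref{prop:main} justifies the first-order approach: nothing is lost by searching for a smooth solution of the curvature equation.

\begin{corollary}\label{cor:foc}
Let $m=1$, and let $\mu$ be admissible with $\rho\in C^2(\interior X)$. A monotone graph is optimal if and only if its part inside $\interior X$ is locally $C^{1,1}$, consists of two-sided points whose cells cover almost all of $X$, and satisfies the equation in \eqref{eq:balance} almost everywhere.
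\end{corollary}

\begin{proof}
Necessity follows from Proposition \ref{prop:main}, \eqref{eq:balance} and $\nu(\interior X)=1$. Conversely, by Lemma \ref{lem:cells}(ii), the signal that reports the cell $P_x$ of the state has posterior mean $x$. The Duality Theorem then gives optimality.
\end{proof}

\subsection{The Gap Between Bounded and Smooth Densities}\label{sec:gap}

Proposition \ref{prop:support} only uses bounds on the density. The following example shows that local bounds do not suffice for Proposition \ref{prop:main}.

\begin{example}
Let $k=m=1$, and let $G$ be the graph of $f(t)=\frac12t\sin(\log|t|)$, with $f(0)=0$. Then $|f'|\le1/\sqrt2$, so every point of the plane lies in some cell. The set $G$ spans the plane and is invariant under multiplication by $-1$ and by $e^{2\pi}$. Hence the cell of the origin is a single point, and every line has points of $G$ strictly on both sides.

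For $t\ne0$, write $I_t=[-a_-(t),a_+(t)]$. The last property, applied to the tangent line, makes $a_\pm$ finite. These functions are upper semicontinuous. They are also locally bounded away from zero, because $f$ is smooth near $t$ and $\sup|f'|<1$. By self-similarity, $a_\pm(t)$ is comparable to $|t|$. Hence $m_\pm(t)=\int_0^{a_\pm(t)}\theta(1\pm\theta S_t)\dd\theta$ is comparable to $t^2$.

Let $\rho$ be proportional to $e^{-|t|}t^2/m_+(t)$ on the upper half of the cell of $x_t$, and to $e^{-|t|}t^2/m_-(t)$ on the lower half. This density is locally bounded above and away from zero, and it has moments of all orders. It satisfies \eqref{eq:balance}, so the Duality Theorem shows that $G$ is the support of the optimal fusion. This curve has no tangent at the origin, and its pools shrink to a point there.
\end{example}

\section{An Application to Disclosure}\label{sec:app}

In this section the prior is admissible and its density is $C^2$ on $\interior X$.

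\subsection{Disclosure of Prospects}

In the model of \citet{rayo}, a prospect yields profit $y_1$ to the sender and value $y_2$ to the receiver. If the receiver's outside option is uniformly distributed, the sender's payoff at the posterior mean $x$ is $x_1x_2$. The same problem describes the insider trading equilibrium of \citet{rochet}; see \citet{kx}. Here $k=m=1$, with $x'=(x_1+x_2)/2$ and $x''=(x_2-x_1)/2$. In the original coordinates, our results read as follows.

\begin{remark}
Inside $X$, the optimal posterior means form the graph of a strictly increasing, locally $C^{1,1}$ function $x_2=b(x_1)$ with $b'>0$. The pool of $(t,b(t))$ is a nondegenerate interval of the line $\theta\mapsto(t+\theta,\,b(t)-\theta b'(t))$. The Jacobian of this parametrization is $2b'-\theta b''$, so that almost everywhere
\[
b''(t)\int\theta^2\rho\dd\theta=2b'(t)\int\theta\rho\dd\theta,
\]
where both integrals run over the pool.
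\end{remark}

\subsection{Concealing a Sensitive Attribute}

A data holder wants a receiver to estimate $k$ variables $y'$ well and a correlated sensitive variable $y_n$ poorly. She minimizes $\mathbb E|y'-x'|^2-\alpha\,\mathbb E(y_n-x_n)^2$, where $\alpha>0$ and $x$ is the posterior mean. Equivalently, she maximizes the expectation of $|x'|^2-\alpha x_n^2$. Rescaling $x_n$ and applying Proposition \ref{prop:main} gives the following.

\begin{remark}
Under the optimal signal, the receiver's estimate of the sensitive variable is a locally $C^{1,1}$ function of his estimate of the others, with gradient norm below $\alpha^{-1/2}$. No message inside $X$ identifies the sensitive variable. Each one leaves an interval of possible values, and the length of this interval is locally bounded below.
\end{remark}

\appendix

\section{Omitted Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:reflect}}

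\begin{proof}
Assume (A1). We use an approximation by finitely many cells, as in \citet{cd}. Fix a vector $e$. For $x\in\supp\nu$, let $h_\pm(x)$ be the maximum of $\pm e\cdot(y-x)$ over $y\in P_x\cap X$. Let $\sigma(x)$ be a Borel selection of a point at which $h_+(x)$ is attained. Put $\kappa'=2^{-n}\kappa$. We claim that
\begin{equation}\label{eq:mass}
\mu_x\bigl\{y:e\cdot(y-x)\ge\tfrac12(h_+(x)-h_-(x))\bigr\}\ge\kappa'\quad\text{for $\nu$-almost every }x .
\end{equation}

Let $A\subseteq\supp\nu$ be a compact set on which $\sigma$ is continuous. Let $D\subseteq\interior X$ be a compact set of states at which $p$ is differentiable, $x(y)\in A$, and $y\in P_{x(y)}$. Then $x(\cdot)$ is continuous on $D$. Choose a finite or infinite sequence of distinct points $x_1,x_2,\dots$ that is dense in $x(D)$.

For fixed $N$, the convex sets $C_i=\{\ell_{x_i}=\max_{l\le N}\ell_{x_l}\}$ overlap in null sets, and $P_{x_i}\subseteq C_i$. Assign each $y\in D$ to the first $C_i$ that contains it, and put $\Gamma_N(y)=(y+\sigma(x_i))/2\in C_i\cap X$. By (A1), $\mu(\Gamma_N(D))\ge\kappa'\mu(D)$.

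The site $x_i$ assigned to $y$ converges to $x(y)$ uniformly on $D$ as $N\to\infty$. Indeed, if $y_N\to y$ in $D$ and the assigned sites converge to $x$, then $\ell_x(y)\ge\sup_l\ell_{x_l}(y)=p(y)$, so $x=x(y)$. Hence $\Gamma_N$ converges uniformly to $\Gamma(y)=(y+\sigma(x(y)))/2$. Since $\Gamma(D)$ is compact, $\mu(\Gamma(D))\ge\kappa'\mu(D)$.

Because $\Gamma(y)\in P_{x(y)}$, almost every $z\in\Gamma(D)$ has $x(z)\in A$ and belongs to the set in \eqref{eq:mass} for $x=x(z)$. Letting $\mu(D)$ increase to $\nu(A)$ shows that the left side of \eqref{eq:mass} has $\nu$-integral at least $\kappa'\nu(A)$ over $A$. Lusin's theorem gives \eqref{eq:mass}.

Since $x$ is the barycenter of $\mu_x$, \eqref{eq:mass} implies $0\ge\frac12\kappa'(h_+-h_-)-(1-\kappa')h_-$. Thus $h_-\ge c\,h_+$, with $c=\kappa'/2$. Apply this to a countable dense set of vectors $e$. A comparison of support functions shows that, for $\nu$-almost every $x$, the pool contains $x-c(y-x)$ whenever it contains $y$.

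Now assume (A2). We use \eqref{eq:balance}, whose derivation does not rely on the present lemma. As $y$ ranges over a compact set, $x=x(y)$ and $v=y-x$ stay bounded. So $\rho(x+rv)$ lies between two positive constants $\rho_-$ and $\rho_+$ for $|r|\le1$. Suppose that the cell $\{x+rv\}$ ends at $r=-b$, with $b\le1$. The determinant in \eqref{eq:balance} is a product of $k$ affine functions of $r$ that equal $1$ at $r=0$ and are nonnegative on $[-b,1]$. It is therefore at least $(1-r)^k$ on $[0,1]$ and at most $2^k$ on $[-b,0]$. Then \eqref{eq:balance} gives
\[
\rho_-\int_0^1r(1-r)^k\dd r\le2^{k-1}\rho_+b^2,
\]
which bounds $b$ from below.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cells}}

\begin{proof}
(i) A point $x_t+v$ lies in the cell of $x_t$ if and only if
\begin{equation}\label{eq:cell}
2\ip v{z-x_t}\le q(z-x_t)\quad\text{for all }z\in G .
\end{equation}
At a two-sided point this gives, for all $u\in\R^k$,
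\[
\frac{v'}{v_n}\cdot u-\frac{|u|^2}{2v_n}\le f(t+u)-f(t)\le\frac{w'}{w_n}\cdot u+\frac{|u|^2}{2w_n}.
\]
So $\nabla f(t)=v'/v_n=w'/w_n$. By \eqref{eq:cell}, the cell is orthogonal to the tangent plane at $x_t$, and so it lies on the line $x_t+\R N_t$. If the displayed bounds hold at $t_1$ and $t_2$ with uniform constants, comparing them on the ball of radius $|t_1-t_2|$ around $t_1$ gives the Lipschitz estimate for $\nabla f$.

(ii) The set $E$ is a countable union of compact sets $E_i$ on which these constants are uniform. By Whitney's extension theorem, $f$ and $\nabla f$ agree on $E_i$ with a $C^{1,1}$ function and its gradient. Almost every $t\in E_i$ is a density point at which this gradient is differentiable, with a symmetric derivative. This defines $S_t$ and shows that it is self-adjoint. For $\theta\in I_t$, put $v=\theta N_t$ in \eqref{eq:cell} and expand to second order along $E_i$. This gives $I+\theta S_t\ge0$.

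The map $\Psi(t,\theta)=x_t+\theta N_t$ is locally Lipschitz on $E_i\times\R$. For $\theta\in I_t$, its Jacobian is $\sqrt{1-|\nabla f|^2}\,\det(I+\theta S_t)$. A point at which $p_G$ is differentiable lies in at most one cell. The area formula gives the stated identity.

(iii) By Alexandrov's theorem, $\partial p_G$ is differentiable almost everywhere in $X$. By the area formula, almost every $y$ in question equals $\Psi(t,\theta)$ at a density point of some set $\{(t,\theta):t\in E_i,\ \theta\in I_t\}$, with positive Jacobian. Differentiating $x_t\in\partial p_G(\Psi(t,\theta))$ there gives
\[
Dx(y)\bigl(W\,\mathrm dx+N_t\,\mathrm d\theta\bigr)=\mathrm dx .
\]
Thus $Dx(y)h=W^{-1}\Pi_{N_t}h$, and $\frac12D^2p_G(y)[h,h]=\ip{Dx(y)h}{h}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:convex}}

We first prove an inequality that does not involve the prior. Fix $a\in\R$ and $0\le j\le k$. For $\Theta\ge1/L$ and a symmetric $j\times j$ matrix $C\ge-\Theta I$, let $\pi_{C,\Theta}$ be the probability density on $[\Theta,\infty)$ that is proportional to
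\[
\xi^{-k-3}e^{a/\xi}\det(\xi I+C).
\]

\begin{lemma}\label{lem:diffusion}
Let $V$ be a compact convex set. Let $\varphi\colon[1/L,\infty)\times V\to\R$ be continuous, convex, nondecreasing in its first argument, and of at most linear growth. Then
\[
(C,\Theta,v)\mapsto\int\varphi(\xi,v)\,\pi_{C,\Theta}(\xi)\dd\xi
\]
is continuous and convex.
\end{lemma}

\begin{proof}
Continuity follows by dominated convergence. It therefore suffices to prove midpoint convexity when $C+\Theta I$ is positive definite. Let $(C_0,\Theta_0,v_0)$ be the midpoint of $(C_1,\Theta_1,v_1)$ and $(C_2,\Theta_2,v_2)$, and let $\pi_i=\pi_{C_i,\Theta_i}$. Define
\[
b(\xi,C)=-(k+1)\xi-a+\xi^2\tr(\xi I+C)^{-1}.
\]
This function is jointly convex where $\xi I+C$ is positive definite, because
\[
\xi^2\tr(\xi I+C)^{-1}=\max_A\bigl\{2\xi\tr A-\tr\bigl(A^{\top}(\xi I+C)A\bigr)\bigr\}.
\]
Also $b(\cdot,C_i)=(\xi^2\pi_i)'/\pi_i$, and this function is Lipschitz on $[\Theta_i,\infty)$.

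Take one Brownian motion $Z$. For $i=0,1,2$, solve
\[
\mathrm d\xi_i=b(\xi_i,C_i)\dd t+\sqrt2\,\xi_i\dd Z+\mathrm dR_i,\qquad\xi_i\ge\Theta_i,
\]
where the reflection term $R_i$ is nondecreasing and grows only when $\xi_i=\Theta_i$. The generator is $\pi_i^{-1}\partial_\xi(\xi^2\pi_i\,\partial_\xi)$. Its speed density $\pi_i$ is integrable, and its scale density $1/(\xi^2\pi_i)$ is not integrable at infinity. So $\xi_i$ is positive recurrent, and from any initial law it converges in distribution to its stationary law $\pi_i$.

Start $\xi_1$ and $\xi_2$ from their stationary laws, independently of $Z$. Put $\bar\xi=(\xi_1+\xi_2)/2\ge\Theta_0$, and start $\xi_0$ at $\bar\xi(0)$. By It\^o's formula, $D=(\xi_0-\bar\xi)e^{t-\sqrt2Z}$ has finite variation, with
\[
\mathrm dD=e^{t-\sqrt2Z}\Bigl[\Bigl(b(\xi_0,C_0)-\frac{b(\xi_1,C_1)+b(\xi_2,C_2)}2\Bigr)\mathrm dt+\mathrm dR_0-\frac{\mathrm dR_1+\mathrm dR_2}2\Bigr].
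\]
While $D>0$ we have $\xi_0>\Theta_0$, so $\mathrm dR_0=0$. By convexity, the drift in the bracket is at most $b(\xi_0,C_0)-b(\bar\xi,C_0)$. Hence $\mathrm dD\le\mathrm{const}\cdot D\dd t$ while $D>0$. Since $D(0)=0$, it follows that $\xi_0\le\bar\xi$ at all times. Therefore
\[
\mathbb E\,\varphi(\xi_0(t),v_0)\le\mathbb E\,\varphi(\bar\xi(t),v_0)\le\frac12\sum_{i=1}^2\int\varphi(\xi,v_i)\pi_i(\xi)\dd\xi .
\]
The function $\varphi(\cdot,v_0)$ is continuous and bounded below. Letting $t\to\infty$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Take $\eta_0$ so small that $\rho$ is $C^2$ on a neighborhood of the closed ball of radius $(L+1)\eta_0$ around $x_0$, and that $|\rho-\rho(x_0)|\le\rho(x_0)/(2L)$ on this ball.

(i) The derivative of $M_y$ in $w_i$ is $\int(1-r)^2\rho\prod_{l\ne i}(r+(1-r)w_l)\dd r\ge0$. Now let $\Theta=1/L$, and let $h(r)$ be the product in the definition of $M_y$. Each factor is affine and nonnegative on $[0,L]$, so its ratio to $L-r$ is nondecreasing. The mean of $r$ under the weight $h$ is thus at least its mean under $(L-r)^k$, which is $L/(k+2)=2$. So $\int_0^L(1-r)h\le-\int_0^Lh$, and
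\begin{equation}\label{eq:long}
M_y(v,w,1/L)\le-\tfrac12\rho(x_0)\int_0^Lh(r)\dd r<0 .
\end{equation}

(ii) Let $a=1/(2L^2)$, and define
\[
\psi(r,v)=e^{-ar}\rho(y-rv),\qquad\varphi(\xi,v)=(\xi-1)\psi(1/\xi,v),\qquad J_y=\int\varphi(\xi,v)\pi_{C,\Theta}(\xi)\dd\xi .
\]
For $w=w(C)$, the product $h$ is proportional to $r^{k-j}\det(I+rC)$. The substitution $r=1/\xi$ gives
\[
J_y(C,\Theta,v)=\frac{M_y(v,w(C),\Theta)}{\int_0^{1/\Theta}re^{ar}h(r)\dd r}.
\]
So $J_y$ has the sign of $M_y$. By \eqref{eq:long}, $J_y(-I/L,1/L,v)\le-c_0$, with $c_0=\rho(x_0)/(2Le^{aL})$.

It remains to check the hypotheses of Lemma \ref{lem:diffusion} for $\varphi+K|v|^2$. With $r=1/\xi\in(0,L]$,
\[
\varphi_\xi=\psi-r(1-r)\psi_r,\qquad r^{-3}\varphi_{\xi\xi}=(1-r)\psi_{rr}-2\psi_r .
\]
At $v=0$ the two right sides equal $\psi\,(1+ar(1-r))\ge\psi/2$ and $a\psi\,(2+a(1-r))\ge a\psi$. They are continuous in $(r,y,v)$ for $r\in[0,L]$. After reducing $\eta_0$, both are therefore bounded below by a positive constant.

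Finally, $\nabla_v\varphi=-(1-r)e^{-ar}\nabla\rho(y-rv)$. Hence $\partial_\xi\nabla_v\varphi=O(r^2)$ and $D_v^2\varphi=O(1)$, uniformly in $y$ and $v$. In particular, $|\partial_\xi\nabla_v\varphi|^2/\varphi_{\xi\xi}$ is bounded. So the Hessian of $\varphi+K|v|^2$ is positive semidefinite for a sufficiently large $K$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:jet}}

\begin{proof}
Without changing $\phi$ near $0$, we may assume that it is nonnegative, convex and Lipschitz on $\R^n$. Let $\phi_\e$ be its convolution with a smooth probability density supported in the ball of radius $\e$, and let $\phi_0=\phi$. In this proof $T^\perp$ is the Euclidean orthogonal complement. Fix an integer $i\ge1$ and define
\[
\Phi_\e(h)=\min_{u\in T^\perp}\bigl\{\phi_\e(h+u)+i|u|^2\bigr\},\qquad h\in T .
\]
For $\e>0$, the minimizer $u_\e(h)$ and the function $\Phi_\e$ are smooth. Also $\Phi_\e\to\Phi_0$ uniformly.

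The projection of $\gamma$ onto $T$ is continuous, and its derivative at $0$ is the identity. By Brouwer's theorem it takes every small value $h$, at a point $h+o(|h|)$. Hence $\Phi_0(h)\le Q(h)+o(|h|^2)$, while $\Phi_0(0)=0$. So $\Phi_0-Q-|\cdot|^2/i$ has a strict local maximum at $0$, and $\Phi_\e-Q-|\cdot|^2/i$ has local maximizers $h_\e\to0$.

Put $z_\e=h_\e+u_\e(h_\e)$. Since $i|u_\e(h_\e)|^2\le\Phi_\e(h_\e)\to0$, we have $z_\e\to0$. The two first-order conditions give
\[
\nabla\phi_\e(z_\e)=\nabla\Phi_\e(h_\e)-2i\,u_\e(h_\e)\to0 .
\]
With $V=Du_\e(h_\e)$, the second-order condition reads
\[
\tfrac12D^2\phi_\e(z_\e)[h+Vh,h+Vh]+i|Vh|^2\le Q(h)+|h|^2/i\quad\text{for all }h\in T .
\]
In particular, $V\to0$ as $i\to\infty$.

Choose $\e<1/i$ so that $|z_\e|$ and $|\nabla\phi_\e(z_\e)|$ are below $1/i$. Let $A_ih=h+Vh$, and let $\omega_i$ be the mollifying density centered at $z_\e$. Then $\int\nabla\phi\dd\omega_i=\nabla\phi_\e(z_\e)$. The singular part of the distributional Hessian of $\phi$ is positive semidefinite, so $\int D^2\phi\dd\omega_i\le D^2\phi_\e(z_\e)$. This proves the lemma.
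\end{proof}

\begin{thebibliography}{99}

\bibitem[Alvarez et~al.(1997)]{all}
Olivier Alvarez, Jean-Michel Lasry, and Pierre-Louis Lions.
Convex viscosity solutions and state constraints.
\emph{Journal de Math\'ematiques Pures et Appliqu\'ees}, 76:265--288, 1997.

\bibitem[Arieli et~al.(2023)]{arieli}
Itai Arieli, Yakov Babichenko, Rann Smorodinsky, and Takuro Yamashita.
Optimal persuasion via bi-pooling.
\emph{Theoretical Economics}, 18:15--36, 2023.

\bibitem[Bartnik and Simon(1982)]{bs}
Robert Bartnik and Leon Simon.
Spacelike hypersurfaces with prescribed boundary values and mean curvature.
\emph{Communications in Mathematical Physics}, 87:131--152, 1982.

\bibitem[Caffarelli(1992)]{caffarelli}
Luis~A. Caffarelli.
The regularity of mappings with a convex potential.
\emph{Journal of the American Mathematical Society}, 5:99--104, 1992.

\bibitem[Caravenna and Daneri(2010)]{cd}
Laura Caravenna and Sara Daneri.
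The disintegration of the Lebesgue measure on the faces of a convex function.
\emph{Journal of Functional Analysis}, 258:3604--3661, 2010.

\bibitem[Cheng and Yau(1976)]{cy}
Shiu-Yuen Cheng and Shing-Tung Yau.
Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces.
\emph{Annals of Mathematics}, 104:407--419, 1976.

\bibitem[Clarke(1983)]{clarke}
Frank~H. Clarke.
\emph{Optimization and Nonsmooth Analysis}.
Wiley, 1983.

\bibitem[Dworczak and Kolotilin(2024)]{dk}
Piotr Dworczak and Anton Kolotilin.
The persuasion duality.
\emph{Theoretical Economics}, 19:1701--1755, 2024.

\bibitem[Kleiner et~al.(2021)]{kms}
Andreas Kleiner, Benny Moldovanu, and Philipp Strack.
Extreme points and majorization: Economic applications.
\emph{Econometrica}, 89:1557--1593, 2021.

\bibitem[Kleiner et~al.(2024)]{kmsw}
Andreas Kleiner, Benny Moldovanu, Philipp Strack, and Mark Whitmeyer.
The extreme points of fusions.
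arXiv:2409.10779, 2024.

\bibitem[Kramkov and S\^irbu(2022)]{ks}
Dmitry Kramkov and Mihai S\^irbu.
Backward martingale transport and Fitzpatrick functions in pseudo-Euclidean spaces.
arXiv:2209.04664, 2022.

\bibitem[Kramkov and S\^irbu(2023)]{ks2}
Dmitry Kramkov and Mihai S\^irbu.
Backward martingale transport maps and equilibrium with insider.
arXiv:2304.08290, 2023.

\bibitem[Kramkov and Xu(2022)]{kx}
Dmitry Kramkov and Yan Xu.
An optimal transport problem with backward martingale constraints motivated by insider trading.
\emph{Annals of Applied Probability}, 32:294--326, 2022.

\bibitem[Malamud and Schrimpf(2021)]{ms}
Semyon Malamud and Andreas Schrimpf.
Persuasion by dimension reduction.
arXiv:2110.08884, 2021.

\bibitem[Rayo and Segal(2010)]{rayo}
Luis Rayo and Ilya Segal.
Optimal information disclosure.
\emph{Journal of Political Economy}, 118:949--987, 2010.

\bibitem[Rochet and Vila(1994)]{rochet}
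Jean-Charles Rochet and Jean-Luc Vila.
Insider trading without normality.
\emph{Review of Economic Studies}, 61:131--152, 1994.

\bibitem[Strassen(1965)]{strassen}
Volker Strassen.
The existence of probability measures with given marginals.
\emph{Annals of Mathematical Statistics}, 36:423--439, 1965.

\bibitem[Tamura(2018)]{tamura}
Wataru Tamura.
Bayesian persuasion with quadratic preferences.
Working paper, 2018.

\bibitem[Wang(2026)]{wang}
Xin Wang.
Convex order and moment persuasion.
arXiv:2609.13696, 2026.

\end{thebibliography}

\end{document}
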